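\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\rn}{\RR^N}
\newcommand{\ep}{\varepsilon}
\newcommand{\Huno}{{\sf M}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[A short proof of the Wulff shape characterization]{A short proof of the Wulff shape characterization in Serrin's problem for the anisotropic $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bianchini and Ciraolo on Serrin's overdetermined problem for the anisotropic $p$-Laplacian. The proof rests on the orthogonality between the gradient of the $P$-function and a divergence free vector field. It needs no Poho\v{z}aev identity, no Alexandrov theorem and no regularity of the boundary. The same tools also shorten the proofs of the corresponding results in exterior domains.
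\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that the symmetry in Serrin's overdetermined problem follows from two integrations by parts, even when the operator is anisotropic and degenerate.

Serrin \cite{Se} proved by moving planes that balls are the only smooth bounded domains where the solution of $\Delta u=-1$ with zero boundary values has constant normal derivative. Weinberger \cite{We} gave a second proof, combining the Poho\v{z}aev identity with the maximum principle for what is now called the $P$-function. His method was extended to degenerate equations in \cite{GL,FGK,FK}. In \cite{PS,BNST} the maximum principle for $P$ is replaced by an integration against the weight $u$, an idea which also underlies the integral identity of Magnanini and Poggesi \cite{MP}. In anisotropic media reflections are not available, and integral methods were used for the Finsler Laplacian by Cianchi and Salani \cite{CS} and by Wang and Xia \cite{WX}; see \cite{FZ} for rough domains. Bianchini and Ciraolo \cite{BC} then settled the case of the Finsler $p$-Laplacian.

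To state the result we fix some notation. Let $p>1$ and $q=p/(p-1)$. Let $H$ be a norm in $\rn$ with dual norm $H_0$, and set $V=H^p/p$. We always assume that
\begin{equation}\label{hyp}
V\in C^2(\rn\setminus\{0\})\quad\text{and}\quad \nabla^2V(\xi)\ \text{is positive definite for }\xi\neq0 .
\end{equation}
The \emph{Wulff shapes} are the sets $B_{H_0}(x_0,r)=\{x: H_0(x-x_0)<r\}$. The \emph{Finsler $p$-Laplacian} is $\Delta_p^Hu=\diver(\nabla V(Du))$, in the sense of distributions.

\begin{theorem}\label{thm_int}
Let $\Omega\subset\rn$ be a bounded domain, and let $u\in C^1(\Omega)$ solve $\Delta_p^Hu=-1$ in $\Omega$. Assume that, for some $C>0$,
\begin{equation}\label{bc}
u(x)\to0\quad\text{and}\quad H(Du(x))\to C\qquad\text{as }\dist(x,\partial\Omega)\to0 .
\end{equation}
Then $\Omega=B_{H_0}(x_0,r)$ for some $x_0\in\rn$, with $r=NC^{p-1}$, and
\begin{equation}\label{u=}
u(x)=\frac{r^q-H_0^q(x-x_0)}{q\,N^{q-1}} .
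\end{equation}
\end{theorem}

This contains the main result of \cite{BC}, namely Theorem 1.1 there. In that theorem $\partial\Omega$ and $H$ are of class $C^{2,\alpha}$, $u\in W_0^{1,p}(\Omega)$, and $H(Du)=C$ on $\partial\Omega$. The last condition makes sense because $u\in C^1(\overline\Omega)$ by \cite{Li}, and so \eqref{bc} holds. The formulation \eqref{bc}, which asks nothing of $\partial\Omega$, comes from Garofalo and Lewis \cite{GL}.

The proof in \cite{BC} combines an integral identity for the second symmetric function of a matrix, a Poho\v{z}aev identity obtained by regularizing the equation, Sobolev regularity of the stress field $\nabla V(Du)$ up to the boundary, and the anisotropic Alexandrov theorem. The work closest to ours is the recent paper of Cianchi, Gon\c{c}alves da Silva, Poggesi and Salani \cite{CGPS}. On the way to a stability estimate, they extend the identity of \cite{MP} to $\Delta_p^H$ and derive the symmetry directly from it. They work in $C^2$ domains and build on boundary regularity theory, including the global second order estimates of \cite{ACCFM}. The proof below takes place in the interior of $\Omega$, and the only regularity it needs beyond the hypothesis $u\in C^1(\Omega)$ is proved here in a few lines.

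Two further theorems of \cite{BC} concern the capacitary problem
\begin{equation}\label{ext}
\Delta_p^Hu=0\ \text{ in }\rn\setminus\overline\Omega,\qquad u=1\ \text{ on }\partial\Omega,\qquad u\to0\ \text{ as }|x|\to\infty .
\end{equation}
We include them because the same lemmas apply. Here $\nu$ is the outer unit normal of $\Omega$ and $\Huno=\diver(\nabla H(\nu))$ is the anisotropic mean curvature of $\partial\Omega$.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{BC}}]\label{thm_ext}
Let $1<p<N$ and $m=(N-p)/(p-1)$. Let $H\in C^{2,\alpha}(\rn\setminus\{0\})$, let $\Omega$ be a bounded convex domain of class $C^{2,\alpha}$, and let $u$ solve \eqref{ext}. Assume that either $H(Du)$ is constant on $\partial\Omega$, or\footnote{The arXiv version of \cite{BC} has $p-N$ in place of $N-p$ in this condition, which would make the integrand positive. With the sign used here, Wulff shapes give equality.}
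\begin{equation}\label{J}
J:=\int_{\partial\Omega}H(\nu)H^{2p-2}(Du)\Big(\frac{\Huno}{N-1}-\frac{H(Du)}{m}\Big)d\sigma\le0 .
\end{equation}
Then $\Omega=B_{H_0}(x_0,r)$ and $u(x)=(H_0(x-x_0)/r)^{-m}$ for some $x_0\in\rn$ and $r>0$.
\end{theorem}

\subsection{Framework of the proof}
For $u$ as in Theorem \ref{thm_int} we set
\begin{equation}\label{XYP}
X=\nabla V(Du),\qquad Y=X+\frac xN,\qquad E=DY,\qquad P=\frac{H^p(Du)-C^p}{q}+\frac uN .
\end{equation}
The equation says that $\diver Y=0$, and \eqref{bc} implies that $P$ vanishes at the boundary. We want to show that $Y$ is constant.

\begin{itemize}
\item[\emph{Step 1}.] A Caccioppoli estimate gives $X\in W^{1,2}_{\rm loc}$, so that we can integrate by parts across the critical points of $u$.
\item[\emph{Step 2}.] We have $\diver(EY)=\tr(E^2)$ and $DP=E^TDu$. Hence, up to a cut-off near $\partial\Omega$,
\begin{equation}\label{oneline}
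\int_\Omega u\tr(E^2)=-\int_\Omega\langle EY;Du\rangle=-\int_\Omega\langle Y;DP\rangle=\int_\Omega P\diver Y=0 .
\end{equation}
\item[\emph{Step 3}.] Since $u>0$ and $\tr(E^2)$ controls $|E|^2$, we get $E=0$. Then $Y$ and $P$ are constant, which gives \eqref{u=}.
\end{itemize}

The function $P$ is Weinberger's, and the left hand side of \eqref{oneline} is the kind of weighted deficit used in \cite{PS,BNST,CS,BC,MP,CGPS}. For the Laplacian, $Y$ is proportional to the gradient of the harmonic function used in \cite{MP}. The simplification comes from integrating the divergence of $u\,EY$, where the classical argument uses $u\,EX$. The classical choice leaves the integral of $P$, which must then be evaluated by the Poho\v{z}aev identity. In \eqref{oneline} nothing is left to evaluate.

\subsection*{Organization of the paper}
Section \ref{sect_misc} collects elementary facts. Step 1 is carried out in Section \ref{sect_step1}, and Steps 2 and 3 in Section \ref{sect_main}, where the proof of Theorem \ref{thm_int} ends. Section \ref{sect_ext} deals with the exterior problem.

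\section{Miscellanea}\label{sect_misc}

\subsection{Notation}
Repeated indices are summed. For a vector field $Z$ we write $(DZ)_{ij}=\partial_jZ^i$, and $|B|$ is the Frobenius norm of a matrix $B$. The letter $G$ denotes an open subset of $\rn$. We fix a smooth nondecreasing function $\eta$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$, and we put $\eta_\ep(t)=\eta(t/\ep)$.

\subsection{Norms of $\rn$}
By \eqref{hyp}, $V$ is strictly convex and of class $C^1(\rn)$. Its Legendre transform $V_0=H_0^q/q$ is therefore of class $C^1(\rn)$, and
\begin{equation}\label{dual}
\nabla V_0=(\nabla V)^{-1},\qquad \langle\nabla V(\xi);\xi\rangle=H^p(\xi),\qquad V_0(\nabla V(\xi))=\frac{H^p(\xi)}q .
\end{equation}
By homogeneity, the ratio of any two eigenvalues of $\nabla^2V(\xi)$ is at most a constant $\kappa$ independent of $\xi\ne0$. It follows that
\begin{equation}\label{matrix}
|AS|^2\le\kappa\tr\big((AS)^2\big)\qquad\text{if }A=\nabla^2V(\xi),\ \xi\neq0,\text{ and $S$ is symmetric.}
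\end{equation}
Indeed, in an orthonormal basis in which $A={\rm diag}(a_1,\dots,a_N)$, the two sides are $\sum_{i,j}a_i^2s_{ij}^2$ and $\kappa\sum_{i,j}a_ia_js_{ij}^2$. Inequalities of this kind are well known; see \cite[Lemma 3.2]{CS}, \cite{GM} and \cite[Lemma 2.2]{CGPS}.

\subsection{Finsler $p$-Laplacian}\label{subsect_plap}
Let $u\in C^1(G)$ solve $\Delta_p^Hu=c$, with $c$ constant. We recall two standard facts.

(a) \emph{If $w\in C^1(G)$ solves the same equation and $\{w>u\}\Subset G$, then $w\le u$.} Test both equations with $(w-u)_+$ and subtract. Since $\nabla V$ is strictly monotone, $D(w-u)_+=0$ a.e., and so $(w-u)_+=0$.

(b) \emph{$u\in W^{2,2}_{\rm loc}(\{Du\ne0\})$.} Near a noncritical point, $Du$ takes values in a closed ball which does not contain the origin. There the difference quotients of $u$ are uniformly bounded, and they solve linear homogeneous equations in divergence form with fixed ellipticity constants. Caccioppoli's inequality bounds their gradients in $L^2_{\rm loc}$.

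\subsection{An integration by parts formula}
The following classical lemma only expresses the symmetry of second derivatives.

\begin{lemma}\label{lemma_parts}
Let $Z\in W^{1,2}_{\rm loc}(G;\rn)$ be continuous. For every $\Phi\in W^{1,2}(G;\rn)$ with compact support,
\begin{equation}\label{null}
\int_G\tr(DZ\,D\Phi)=\int_G\diver Z\,\diver\Phi .
\end{equation}
If $\diver Z$ is constant, then for every continuous $\phi\in W^{1,2}(G)$ with compact support,
\begin{equation}\label{parts}
\int_G\phi\tr\big((DZ)^2\big)=-\int_G\langle (DZ)Z;D\phi\rangle .
\end{equation}
\end{lemma}

\begin{proof}
For smooth $\Phi$ both sides of \eqref{null} equal $-\int_GZ^i\partial_i\partial_j\Phi^j$, and the general case follows by density. If $\diver Z$ is constant, the right hand side of \eqref{null} vanishes, and $\Phi=\phi Z$ gives \eqref{parts}.
\end{proof}

\section{Step 1 - Regularity of the stress field}\label{sect_step1}

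The next lemma is known in much greater generality \cite{AKM,ACF,GM}. In our setting it follows directly from \eqref{parts}. We remove the critical set by a function of the gradient, as in \cite{DS,CRS}, and the resulting error has the right sign.

\begin{lemma}\label{lemma_reg}
Let $u\in C^1(G)$ solve $\Delta_p^Hu=c$, with $c$ constant. Then $X=\nabla V(Du)\in W^{1,2}_{\rm loc}(G;\rn)$.
\end{lemma}

\begin{proof}
In $G'=\{Du\ne0\}$ we set $A=\nabla^2V(Du)$ and $f=V(Du)$. By (b), $X$ and $f$ belong to $W^{1,2}_{\rm loc}(G')$, with
\[
W:=DX=A\,D^2u,\qquad Df=D^2u\,X,\qquad\text{so that}\quad WX=A\,Df .
\]
Let $\zeta\in C_c^1(G)$. We apply \eqref{parts} in $G'$ with $Z=X$ and $\phi=\zeta^2\eta_\ep(f)$. Together with \eqref{matrix}, this gives
\[
\frac1\kappa\int_{G'}\zeta^2\eta_\ep(f)|W|^2\le-\int_{G'}\zeta^2\eta_\ep'(f)\langle A\,Df;Df\rangle-2\int_{G'}\zeta\,\eta_\ep(f)\langle WX;D\zeta\rangle .
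\]
The first term on the right is nonpositive. Using the Cauchy--Schwarz inequality in the second one and letting $\ep\to0$, we find
\[
\int_{G'}\zeta^2|W|^2\le4\kappa^2\int_G|X|^2|D\zeta|^2 .
\]
Now $X$ is continuous and vanishes in $G\setminus G'$. Hence, for $\delta>0$, the function $(X^i-\delta)_+-(-X^i-\delta)_+$ vanishes near $G\setminus G'$, while in $G'$ its gradient is bounded by $|W|$. These functions are thus bounded in $W^{1,2}_{\rm loc}(G)$, and they converge uniformly to $X^i$ as $\delta\to0$.
\end{proof}

\section{Steps 2 and 3 - Proof of the main theorem}\label{sect_main}

\begin{proof}[Proof of Theorem \ref{thm_int}]
We first note that $u>0$. Given $z\in\Omega$, the function $w(x)=\delta-NV_0((z-x)/N)$ solves $\Delta_p^Hw=-1$ by \eqref{dual}, and it is negative on $\partial\Omega$ if $\delta>0$ is small. Hence $u(z)\ge w(z)=\delta$ by (a).

Let $X,Y,E,P$ be as in \eqref{XYP}. By Lemma \ref{lemma_reg}, $Y\in W^{1,2}_{\rm loc}$, and $\diver Y=0$. Since $DX=0$ a.e.\ in $\{X=0\}$ while $\tr DX=-1$ a.e., we have $Du\ne0$ a.e. Thus $E=A\,(D^2u+A^{-1}/N)$ a.e., with $A=\nabla^2V(Du)$, and \eqref{matrix} gives
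\begin{equation}\label{E}
|E|^2\le\kappa\tr(E^2)\qquad\text{a.e. in }\Omega .
\end{equation}
By \eqref{dual}, $P=V_0(X)+u/N-C^p/q$ and $\nabla V_0(X)=Du$. The chain rule shows that $P\in W^{1,2}_{\rm loc}(\Omega)$ and
\begin{equation}\label{DP}
DP=(DX)^TDu+\frac{Du}N=E^TDu .
\end{equation}

\emph{Step 2.} Let $h_\ep(t)=\int_0^t\eta_\ep$. By \eqref{bc}, $h_\ep(u)$ and $\eta_\ep(u)$ have compact support in $\Omega$. We use \eqref{parts} with $Z=Y$ and $\phi=h_\ep(u)$, then \eqref{DP}, and finally $\diver Y=0$:
\begin{equation}\label{key}
\int_\Omega h_\ep(u)\tr(E^2)=-\int_\Omega\eta_\ep(u)\langle EY;Du\rangle=-\int_\Omega\eta_\ep(u)\langle Y;DP\rangle=\int_\Omega\eta_\ep'(u)\,P\,\langle Y;Du\rangle .
\end{equation}
As $x$ approaches $\partial\Omega$, the fields $Y$ and $Du$ stay bounded, $P\to0$ and $H(Du)\to C>0$. Since $u>0$, the set $\{u\le2\ep\}$ leaves every compact subset of $\Omega$ as $\ep\to0$. So on this set $|P\langle Y;Du\rangle|\le\omega_\ep H^p(Du)$, with constants $\omega_\ep\to0$. Testing the equation with $\eta_\ep(u)$, we see that the last integral in \eqref{key} is at most
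\[
\omega_\ep\int_\Omega\eta_\ep'(u)H^p(Du)=\omega_\ep\int_\Omega\eta_\ep(u)\le\omega_\ep|\Omega| .
\]
By \eqref{E} and Fatou's lemma, $\int_\Omega u|E|^2=0$.

\emph{Step 3.} We have found that $E=0$ a.e. Since $\Omega$ is connected, $Y$ is constant, that is, $X=(x_0-x)/N$ for some $x_0\in\rn$. By \eqref{DP}, $P$ is constant too, and $P\equiv0$ by \eqref{bc}. This reads
\[
u(x)=\frac{NC^p}q-NV_0\Big(\frac{x_0-x}N\Big),
\]
which is \eqref{u=} with $r=NC^{p-1}$. As $u$ is positive in $\Omega$ and tends to $0$ at $\partial\Omega$, we get $\Omega\subset B_{H_0}(x_0,r)$ and $\partial\Omega\subset\partial B_{H_0}(x_0,r)$. Hence $\Omega$ is open and closed in $B_{H_0}(x_0,r)$, and the two sets coincide.
\end{proof}

\section{The exterior problem}\label{sect_ext}

Here the strategy is that of \cite{BCS,BC}: an integral identity for a power of $u$, followed by the Poho\v{z}aev identity and Minkowski's inequality. We write the identity in terms of a trace free matrix, in the manner of \cite{SZ}; see also \cite{XY} for inequalities related to \eqref{J}. Thanks to Lemma \ref{lemma_reg} we do not have to exclude critical points of $u$. We also dispense with the decay estimates for $D^2u$ and with Alexandrov's theorem.

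\begin{proof}[Proof of Theorem \ref{thm_ext}]
Let $G=\rn\setminus\overline\Omega$ and assume that $0\in\Omega$. We use the following standard facts.
\begin{itemize}
\item Comparison with constants and with multiples of the solution $H_0^{-m}$ gives $u\le1$ and $c_1|x|^{-m}\le u\le c_2|x|^{-m}$, with $c_1,c_2>0$.
\item The interior estimate $\sup_{B_\rho}|Du|\le c\rho^{-1}\sup_{B_{2\rho}}|u|$, valid for balls $B_{2\rho}\subset G$ \cite{To}, then gives $Du=O(|x|^{-m-1})$.
\item The function $u$ is $C^{1,\beta}$ up to $\partial\Omega$ \cite{Li}, and $Du\neq0$ on $\partial\Omega$ by Hopf's lemma \cite{CRS}. By Schauder theory \cite[Chapter 6]{GT}, $u$ is $C^2$ in a neighbourhood of $\partial\Omega$ in $\overline G$.
\end{itemize}

\emph{The integral identity.} In this proof we set
\[
v=u^{-\frac p{N-p}},\qquad X=\nabla V(Dv),\qquad P=\frac{V_0(X)}v,\qquad E=DX-P\,Id .
\]
By homogeneity, $X=-k\,v^{N/q}\nabla V(Du)$ with $k=(p/(N-p))^{p-1}$. Lemma \ref{lemma_reg} shows that $X$ and $P$ belong to $W^{1,2}_{\rm loc}(G)$, and \eqref{dual} gives
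\[
\diver X=NP,\qquad\tr E=0,\qquad v\,DP=E^TDv .
\]
Moreover $|E|^2\le\kappa\tr(E^2)$ a.e. This follows from \eqref{matrix} where $Dv\ne0$, and $E=0$ a.e.\ where $Dv=0$. By \eqref{null},
\[
\int_G\tr(E\,D\Phi)=(N-1)\int_GP\diver\Phi=(1-N)\int_Gv^{-1}\langle E\Phi;Dv\rangle .
\]
We choose $\Phi=\phi\,v^{1-N}X$ with $\phi\in C_c^1(G)$. The terms containing $\langle EX;Dv\rangle$ cancel, and we obtain
\begin{equation}\label{divext}
\diver(v^{1-N}EX)=v^{1-N}\tr(E^2)\qquad\text{weakly in }G .
\end{equation}

Near $\partial\Omega$ we write $X=\mu n$, with $\mu=H^{p-1}(Dv)$ and $n=\nabla H(Dv)$. On $\partial\Omega$ we have $\nu=Dv/|Dv|$, and hence $\langle n;\nu\rangle=H(\nu)$, $(Dn)^T\nu=0$ and $\diver n=\Huno$. Since $\langle D\mu;n\rangle=\diver X-\mu\Huno$, it follows that
\[
\langle EX;\nu\rangle=\mu H(\nu)\big(\langle D\mu;n\rangle-P\big)=\mu H(\nu)\big((N-1)P-\mu\Huno\big).
\]
On $\partial\Omega$ we also have $v=1$, $\mu=kH^{p-1}(Du)$ and $P=\mu H(Du)/m$. Therefore
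\begin{equation}\label{flux}
-\int_{\partial\Omega}\langle EX;\nu\rangle\,d\sigma=(N-1)k^2J .
\end{equation}

\emph{The case $J\le0$.} We multiply \eqref{divext} by $\zeta^2$, where $\zeta(x)=1-\eta(|x|/R)$ and $R$ is large, and we integrate over $G$. By \eqref{flux} the boundary term is nonpositive, so that
\[
\frac1\kappa\int_G\zeta^2v^{1-N}|E|^2\le-2\int_G\zeta\,v^{1-N}\langle EX;D\zeta\rangle .
\]
Since $v$ is comparable to $|x|^q$ and $X=O(|x|)$, the Cauchy--Schwarz inequality gives
\[
\int_G\zeta^2v^{1-N}|E|^2\le4\kappa^2\int_Gv^{1-N}|X|^2|D\zeta|^2=O(R^{N-(N-1)q})=O(R^{-m}) .
\]
Letting $R\to\infty$ we get $E=0$. As $G$ is connected, $P$ is a positive constant and $X=P\,(x-x_0)$ for some $x_0$. Thus $v=V_0(X)/P=(H_0(x-x_0)/r)^q$ for some $r>0$. Since $v=1$ on $\partial\Omega$, the conclusion follows.

\emph{The case $H(Du)=C$ on $\partial\Omega$.} It suffices to show that $J\le0$. By convexity of $V$, the function $u$ minimizes $\int V(Du)$ among its compactly supported perturbations. The inner variations $x\mapsto x+t\phi(x)x$, with $\phi\in C_c^1(G)$, give
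\[
\diver\big(V(Du)\,x-\langle x;Du\rangle\nabla V(Du)\big)=(N-p)V(Du)\qquad\text{weakly in }G.
\]
Also $\diver(u\nabla V(Du))=pV(Du)$. Hence the field
\[
F=V(Du)\,x-\Big(\langle x;Du\rangle+\frac{N-p}p\,u\Big)\nabla V(Du)
\]
is divergence free. It is continuous in $\overline G$ and $F=O(|x|^{1-N-m})$, so its flux through $\partial\Omega$ vanishes. Setting $\Per_H(\Omega)=\int_{\partial\Omega}H(\nu)\,d\sigma$ and using $Du=-|Du|\nu$, we find
\[
0=-\frac{C^p}qN|\Omega|+\frac{N-p}p\,C^{p-1}\Per_H(\Omega),\qquad\text{that is,}\qquad\frac Cm=\frac{\Per_H(\Omega)}{N|\Omega|}.
\]
Therefore $J\le0$ is equivalent to
\[
|\Omega|\cdot\frac1{N(N-1)}\int_{\partial\Omega}H(\nu)\,\Huno\,d\sigma\le\Big(\frac{\Per_H(\Omega)}N\Big)^2 .
\]
This is Minkowski's quadratic inequality for the mixed volumes of the convex bodies $\overline\Omega$ and $\overline{B_{H_0}(0,1)}$; see \cite[Theorem 7.2.1]{Sc} and \cite[Proposition 2.9]{BCS}.
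\end{proof}

\end{document}
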